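\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}

\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cC{\mathcal C}
\def\cF{\mathcal F}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Mob{\textup{M\"ob}}
\def\tMob{\widetilde{\textup{M\"ob}}}
\def\Diff{\mathrm{Diff}}
\def\Ad{\operatorname{Ad}}
\def\supp{\operatorname{supp}}
\def\Im{\operatorname{Im}}

\newtheorem*{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\begin{document}

\title{Chiral conformal nets have a vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every irreducible, local, M\"obius covariant net of von Neumann algebras with positive energy is obtained from a unique net with a vacuum vector, by twisting the action of the M\"obius group by a unique $U(1)$-current.
This classifies the chiral coordinate-free conformal nets in terms of the classical ones.
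As an application, we settle the question of whether the local algebras of a non-trivial coordinate-free conformal net are of type $\mathit{III}_1$: they are when the net is chiral, and they need not be otherwise.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we show that the vacuum axiom of chiral conformal field theory follows from the other axioms, up to a twist which we determine completely.

Classically, a chiral conformal net is a family of von Neumann algebras $\cA(I)$, $I\subset S^1$, which is local, covariant, of positive energy, and has an invariant vacuum vector \cite{GF}.
The Bisognano--Wichmann theorem, the type $\mathit{III}_1$ property, and the passage to vertex operator algebras \cite{HT1} all rest on that vector.
The coordinate-free conformal nets of \cite{CN1} come with no such vector.
In \cite{H1}, where those of finite index are shown to be factorization algebras, a coordinate-free net is called \emph{chiral} if it has positive energy, and the type $\mathit{III}_1$ property of coordinate-free nets is left as an open problem.
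The comparison with classical nets in \cite{H2} is obtained by adding the vacuum vector to the definition.

Positive energy does not literally imply that there is an invariant vector.
Suppose that a classical net $\cC$ contains a $U(1)$-current $J$, given by a vector $a\ne0$ of conformal weight one.
One can then let diffeomorphisms act through $T+\partial J$, in place of the stress-energy tensor $T$.
The resulting net $\cC^a$ has positive energy and no invariant vector.
Our main result, Theorem~\ref{thm: main}, says that nothing else can happen:
\[
\text{$\cA$ is local, covariant, of positive energy}\quad\Rightarrow\quad \cA\cong\cC^a\ \text{ for a unique pair }(\cC,a).
\]
Only M\"obius covariance is required. We assume neither additivity, nor the split property, nor finite index, nor that the energy has discrete spectrum.
For coordinate-free nets, we obtain in Theorem~\ref{thm: cf} a bijection
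\[
\left\{\begin{matrix}\text{chiral coordinate-free}\\ \text{conformal nets}\end{matrix}\right\}
\ \longleftrightarrow\
\left\{\begin{matrix}\text{strongly additive classical conformal nets,}\\ \text{with a real vector of weight one}\end{matrix}\right\}.
\]
The type problem is then settled by Theorem~\ref{thm: type}.

The closest earlier result that we know of is Weiner's theorem \cite{W}, building on \cite{BS}, that the irreducible positive energy representations of $\Diff_+(S^1)$ are locally equivalent to the vacuum representations.
There, the vacuum is known beforehand, and the proof uses explicit free field realisations.

Our proof has three steps.
We first zoom into a point of the circle, and show that a state of lowest energy converges in norm to a state on the line.
The estimate for this adapts the function theory behind the cluster theorem of Fredenhagen--J\"or{\ss} \cite{FJ}.
We then show that the failure of the limit state to be M\"obius invariant is measured by a current which belongs to the net.
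This is an operator algebraic counterpart of the ``improvement'' of stress-energy tensors in physics \cite{P}. It uses the nets of Guido--Longo--Wiesbrock \cite{GLW}, and the scaling limits of \cite{FJ}.
Finally, we untwist, and close the line up into a circle by the modular arguments of \cite{BGL,GL}.

\section{Nets without a vacuum}

Let $S^1=\R/2\pi\mathbb Z$, with coordinate $\theta$. Intervals are closed, and distinct from $S^1$.
We view $\R$ as a subset of $S^1$ by means of the coordinate $t=\tan(\theta/2)$; an interval $I\subset\R$ is thus bounded.
The derivative of a diffeomorphism $\varphi$ is written $\varphi'$ in the coordinate $\theta$, and $\dot\varphi$ in the coordinate $t$.
The group $\Mob=PSL_2(\R)$ contains the rotations $R_\theta$ and the subgroups
\[
\tau_b(t)=t+b,\qquad \delta_\lambda(t)=\lambda t,\qquad \kappa_s(t)=t/(1-st).
\]
We write $j$ for the reflection $t\mapsto -t$.
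Test functions are real valued, Hilbert spaces are separable, and inner products are linear in the second variable.

\begin{defn}
A \emph{M\"obius net} $\cA$ consists of a Hilbert space $H\ne0$, von Neumann algebras $\cA(I)\subset B(H)$ for all intervals $I\subset S^1$, and a continuous unitary representation $U$ of the universal cover $\tMob$, such that:
\begin{enumerate}
\item[(i)] $\cA(I)\subset\cA(J)$ if $I\subset J$, and $[\cA(I),\cA(J)]=0$ if $\mathring I\cap\mathring J=\emptyset$;
\item[(ii)] $U(g)\cA(I)U(g)^*=\cA(gI)$, and $U(R_{2\pi})$ commutes with every $\cA(I)$;
\item[(iii)] $U(R_\theta)=e^{i\theta L_0}$ with $L_0$ bounded below;
\item[(iv)] $\bigcap_I\cA(I)=\C$.
\end{enumerate}
\end{defn}

Condition (iv) holds, for example, if the algebras act irreducibly.
By (ii), $\alpha_g:=\Ad U(g):\cA(I)\to\cA(gI)$ is defined for $g\in\Mob$.
An \emph{isomorphism} of M\"obius nets is a family of isomorphisms of the local algebras, compatible with the inclusions and with the maps $\alpha_g$. It need not come from a map of Hilbert spaces.
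By continuity of $U$, the algebra $\cA(I)$ is generated by the $\cA(J)$ with $J\subset\mathring I$.

A M\"obius net is \emph{diffeomorphism covariant} if $U$ is extended to a continuous projective representation of $\Diff_+(S^1)$ such that $U(\varphi)\cA(I)U(\varphi)^*=\cA(\varphi I)$, and $U(\varphi)\in\cA(I)$ for $\varphi$ supported in $I$.
It is \emph{classical} if there is an invariant unit vector $\Omega$, unique up to phase, which is cyclic for the net.

Let $\cB$ be a classical net, with Hilbert space $K$, representation $V$, and vacuum state $\omega=\langle\Omega,\cdot\,\Omega\rangle$.
We use the following facts freely \cite{BGL,GF,GL,FJ}.
The net is irreducible, additive, and Haag dual, and $V$ factors through $\Mob$.
The vector $\Omega$ is cyclic and separating for $\cB(I)$, which is a type $\mathit{III}_1$ factor unless $K=\C$.
The modular group of $\cB([0,\infty])$ is $V(\delta_{e^{-2\pi s}})$, and its modular conjugation $\Theta$ implements $j$.

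Decomposing $(V,\Theta)$ according to lowest weights, we get real Hilbert spaces $E_n$ and an identification (see \cite{FJ} and \cite[\S2]{GLW})
\begin{equation}\label{eq: dec}
\begin{gathered}
K=\C\Omega\,\oplus\,\bigoplus_{n\ge1}L^2\Big(\R_+,\frac{p^{2n-1}dp}{4\pi^2}\Big)\otimes_\R E_n,\\
(V(\tau_b\delta_\lambda)\psi)_n(p)=e^{ibp}\lambda^n\psi_n(\lambda p),\qquad (\Theta\psi)_n=(-1)^n\overline{\psi_n}.
\end{gathered}
\end{equation}
For $I\subset\R$, let $K(I)$ be the closure of $\{x\Omega: x=x^*\in\cB(I),\ \omega(x)=0\}$.
This space is determined by the modular data. It is the closed real span of the vectors $\hat f\otimes e$ with $f\in C_c^\infty(\mathring I)$ and $e\in E_n$, where $\hat f(p)=\int f(t)e^{itp}dt$.

We call $E_1=E_1(\cB)$ the space of \emph{real vectors of weight one}.
For $a\in E_1$, the vectors $v_a(f):=\hat f\otimes a$ satisfy $V(g)v_a(f)=v_a(f\circ g^{-1})$.

The components of $\psi\in K(I)$ are Fourier transforms of functions $u_n\in L^2(I,E_n)$, which depend continuously on $\psi$ (see the Appendix). We put
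\[
m(\psi):=\psi_1(0)=\textstyle\int u_1\in E_1,\qquad m(x):=m(x\Omega-\omega(x)\Omega)\quad\text{for }x=x^*\in\cB(I).
\]
Then $m(V(\tau_b\delta_\lambda)\psi)=\lambda m(\psi)$, and the vectors $m(x)$ are dense in $E_1$. By Plancherel's formula,
\begin{equation}\label{eq: pairing}
2\Im\langle v_a(f),x\Omega\rangle=-\tfrac1{2\pi}\langle a,m(x)\rangle\qquad\text{if }\dot f=1\text{ on }I.
\end{equation}

The next lemma says that every vector of weight one generates a $U(1)$-current. It is proved in the Appendix.

\begin{lem}\label{lem: current}
Let $\cB$ be a classical net and let $a\in E_1$.
There is a unique family of unitaries $W_a(f)$, $f\in C_c^\infty(\R)$, with the following property:
\begin{itemize}
\item[$(*)$] if $\supp f\subset\mathring I$, and $y_k\in\cB(I)$ are self-adjoint with $y_k\Omega\to v_a(f)$, then $e^{iy_k}\to W_a(f)$ strongly.
\end{itemize}
These unitaries depend strongly continuously on $f$, and satisfy
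\begin{gather*}
W_a(f)W_a(h)=\exp\big(-\tfrac{i\|a\|^2}{4\pi}\textstyle\int f\,dh\big)\,W_a(f+h),\\
\omega(W_a(f))=e^{-\|v_a(f)\|^2/2},\qquad W_a(f)\Omega=\Omega+iv_a(f)+O(\|v_a(f)\|^2).
\end{gather*}
\end{lem}

By $(*)$, we have $W_a(f)\in\cB(I)$, and $\Ad V(g)(W_a(f))=W_a(f\circ g^{-1})$ if $gI\subset \R$.
Using covariance and a partition of unity, we may therefore define $W_a(f)$, up to phase, for every $f\in C^\infty(S^1)$.
The automorphisms $\gamma_f=\gamma^a_f:=\Ad W_a(f)$ satisfy
\[
\gamma_f\gamma_h=\gamma_{f+h},\qquad \Ad V(g)\circ\gamma_f=\gamma_{f\circ g^{-1}}\circ\Ad V(g).
\]
They preserve $\cB(I)$, and $\gamma_f|_{\cB(I)}$ only depends on $f|_I$.
Indeed, for $J\subset\mathring I$, one can write $f$ as a function supported in $\mathring I$ plus a function which vanishes near $J$.

\begin{defn}
The \emph{twist} $\cB^a$ is the M\"obius net with the same algebras as $\cB$, and with
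\[
\alpha_g:=\Ad V(g)\circ\gamma^a_{\log g'}.
\]
\end{defn}

\noindent
This is an action by the chain rule.
It is implemented by the projective representation $V(g)W_a(\log g')$, which lifts to $\tMob$ by Bargmann's theorem.
Rotations act as they do in $\cB$, so (iii) holds.

\begin{thm}\label{thm: main}
Every M\"obius net is isomorphic to $\cC^a$, for some classical net $\cC$ and some $a\in E_1(\cC)$.
The pair $(\cC,a)$ is unique: every isomorphism $\cC_1^{a_1}\to\cC_2^{a_2}$ is implemented by a unitary which preserves the vacuum vectors, intertwines the untwisted representations of $\Mob$, and sends $a_1$ to $a_2$.
\end{thm}

\begin{thm}\label{thm: diff}
Let $\cA\cong\cC^a$ be a diffeomorphism covariant M\"obius net.
Then $\cC$ is diffeomorphism covariant, in such a way that
$\alpha_\varphi=\Ad V(\varphi)\circ\gamma^a_{\log\varphi'}$ for all $\varphi\in\Diff_+(S^1)$.
\end{thm}

A \emph{coordinate-free conformal net} \cite[Def.\,1.1]{CN1} is a continuous functor from abstract intervals and embeddings to von Neumann algebras, subject to the axioms of locality, strong additivity, split property, inner covariance, and vacuum sector.
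Orientation reversing embeddings go to antihomomorphisms. As in \cite{H1}, we assume that the algebras are factors.
The vacuum sector $H_0$ is the $L^2$-space of the algebra of the half-circle $[0,\infty]$.
It satisfies Haag duality, and carries a continuous projective representation of $\Diff_+(S^1)$ which implements the maps $\cA(\varphi)$ \cite[\S\S1--2]{CN1}.
The net is \emph{chiral} if the generator of rotations is bounded below on $H_0$.

Let $\cC$ be a classical net which is diffeomorphism covariant and strongly additive.
It is split by \cite{MTW}, so it extends to a coordinate-free conformal net, with $\cC(j)(x)=\Theta x^*\Theta$ \cite[Prop.\,4.9]{CN1}.
For an embedding $\varphi$ between intervals of $S^1$, we set
\begin{equation}\label{eq: cf twist}
\cC^a(\varphi):=\cC(\varphi)\circ\gamma^a_{\log|\varphi'|}.
\end{equation}

\begin{thm}\label{thm: cf}
Formula \eqref{eq: cf twist} defines a bijection between isomorphism classes of:
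\begin{itemize}
\item pairs $(\cC,a)$, where $\cC$ is a diffeomorphism covariant, strongly additive classical net, and $a\in E_1(\cC)$;
\item chiral coordinate-free conformal nets.
\end{itemize}
\end{thm}

\begin{remark*}
Infinitesimally, twisting is the well known substitution $L_n\mapsto L_n+inJ_n$, where $[J_m,J_n]=m\|a\|^2\delta_{m+n,0}$; see \cite{BS} and \cite[\S3]{W}.
It raises the central charge by $12\|a\|^2$.
Twisting the $E_8$ net thus gives chiral coordinate-free nets of index one with any real central charge $c\ge8$.

Since $[L_1+iJ_1,L_{-1}-iJ_{-1}]=2L_0+\|a\|^2$, the lowest weight of $\tMob$ on the vacuum sector of $\cC^a$ is $\|a\|^2/2$.
So there is no invariant vector unless $a=0$, and the action of $\Mob$ is genuinely projective unless $\|a\|^2\in2\mathbb Z$.
For general coordinate-free nets, the conformal covariance of the vacuum sector stated in \cite[Thm.\,2.13]{CN1} therefore holds only projectively. We use only the projective statement.
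\end{remark*}

\section{Proofs}

We first prove Theorem~\ref{thm: main}, by a sequence of six lemmas.
Theorem~\ref{thm: diff} follows by running one of those lemmas again, and Theorem~\ref{thm: cf} then only requires a discussion of reflections.

Fix a M\"obius net $\cA$. We abbreviate $\alpha_{\delta_\lambda}(x)$ by $\delta_\lambda(x)$, and similarly for $\tau_b$, $\kappa_s$ and $R_\theta$.
Note that
\begin{equation}\label{eq: rot to trans}
\delta_\lambda^{-1}R_{2\lambda b}\,\delta_\lambda\to\tau_b\qquad(\lambda\to0).
\end{equation}
In particular, the generator of $U(\tau_b)$ is positive.

\begin{lem}\label{lem: factor}
For $p\in S^1$, the algebra $Z_p:=\bigcap_{p\in\mathring I}\cA(I)$ is trivial. Every $\cA(I)$ is a factor.
\end{lem}

\begin{proof}
If a one-parameter unitary group with generator bounded below normalizes a von Neumann algebra, then it acts on it by inner automorphisms \cite{B1}.
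So a self-adjoint operator which commutes with all its conjugates under such a group is fixed by the group.

Let $z=z^*\in Z_p$. By locality, it commutes with its rotates, so it is rotation invariant.
It then lies in every $\cA(I)$, and is a scalar by (iv).

Let $z=z^*$ be central in $\cA([0,\infty])$.
It commutes with $\tau_b(z)$ for $b\ge0$, hence for all $b$, so it is translation invariant.
It then lies in $\bigcap_b\cA([b,\infty])\subset Z_\infty=\C$.
\end{proof}

The fractional part of $L_0$ is a function of $U(R_{2\pi})$.
We can therefore write $L_0=N+L$, where $L$ is bounded and commutes with $U$ and with the net, and where $N$ has spectrum in $\{0,1,2,\ldots\}$ and non-zero kernel.
Let $P_n$ be the eigenprojections of $N$.
The following estimate is the key to the whole argument.

\begin{lem}\label{lem: estimate}
Let $\xi\in P_0H$, let $x=x^*\in\cA([-r,r])$, and let $F(\theta):=\langle\xi,xR_\theta(x)\xi\rangle$. Then
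\[
\|P_1x\xi\|\le4r\|x\xi\|,\qquad\quad \big|F(\theta)-\|P_0x\xi\|^2\big|\le\frac{8r^2\|x\xi\|^2}{\sin^2(\theta/2)}.
\]
\end{lem}

\begin{proof}
Both claims are trivial for $r\ge1$.
Otherwise, $[-r,r]=\{|\theta|\le\varepsilon\}$ with $\varepsilon<\pi/2$ and $\sin\varepsilon\le2r$.
The series $\sum_n\|P_nx\xi\|^2w^n$ is continuous and bounded by $\|x\xi\|^2$ on the closed unit disc, and its value at $w=e^{i\theta}$ is $F(\theta)$.
The substitution $u=-(1-w)^2/4w$ turns it into a holomorphic function $G(u)$ on the Riemann sphere minus $[0,1]$.
The two boundary values of $G$ at $u=\sin^2(\theta/2)$ are $F(\theta)$ and $F(-\theta)=\overline{F(\theta)}$.

By locality, $F(\theta)$ is real for $2\varepsilon\le\theta\le\pi$, and the two boundary values then agree.
So $G$ extends holomorphically to the complement of $[0,\sin^2\varepsilon]$, and in particular to the disc $|u|>4r^2$. There,
\[
G(u)=\|P_0x\xi\|^2-\frac{\|P_1x\xi\|^2}{4u}+O(u^{-2}).
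\]
The first claim is Cauchy's estimate. The second is Schwarz's lemma if $\sin^2(\theta/2)>4r^2$, and is trivial otherwise.
\end{proof}

The generator $X$ of a one-parameter subgroup $g_s$ is a linear combination of the usual operators $L_0$ and $L_{\pm1}$.
The space $P_0H$ consists of smooth vectors, $L_1$ kills it, and $L_{-1}$ maps it boundedly to $P_1H$, because $\|L_{-1}\xi\|^2=2\langle\xi,L\xi\rangle$.
The term $L_0\xi=L\xi$ does not contribute to $\langle X\xi,x\xi\rangle-\langle x\xi,X\xi\rangle$.
So there is a constant $C$, depending only on $\cA$ and on the subgroup, such that
\begin{equation}\label{eq: derivative}
\Big|\frac d{ds}\Big|_{s=0}\langle\xi,\alpha_{g_s}(x)\xi\rangle\Big|\le Cr\|x\xi\|
\end{equation}
for all unit vectors $\xi\in P_0H$ and all $x=x^*\in\cA([-r,r])$.

Let $\mathfrak A:=\bigcup_{I\subset\R}\cA(I)$.

\begin{lem}\label{lem: state}
There is a unique dilation invariant state $\omega$ on $\mathfrak A$ which is normal on each $\cA(I)$.
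We have $\delta_\lambda(x)\to\omega(x)1$ weakly as $\lambda\to0$.
The state $\omega$ is translation invariant. In its GNS representation $(K,\Omega)$, the translations have a positive generator, and fix only the multiples of $\Omega$.
\end{lem}

\begin{proof}
Let $x=x^*\in\cA([-r,r])$, and let $\xi\in P_0H$ be a unit vector.
Applying \eqref{eq: derivative} to $\delta_\lambda(x)\in\cA([-\lambda r,\lambda r])$, we get
$|\frac d{d\lambda}\langle\xi,\delta_\lambda(x)\xi\rangle|\le Cr\|x\|$.
So there is a limit $\omega(x)$ as $\lambda\to 0$, and
\begin{equation}\label{eq: rate}
|\langle\xi,\delta_\lambda(x)\xi\rangle-\omega(x)|\le C\lambda r\|x\|.
\end{equation}
The state $\omega$ is dilation invariant. On $\cA([-r,r])$, it is a norm limit of normal states, hence normal.
It is translation invariant because $\delta_\lambda\tau_b=\tau_{\lambda b}\delta_\lambda$ and $U(\tau_{\lambda b})^*\xi\to\xi$.

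Every weak limit point of $\delta_\lambda(x)$ lies in $Z_0=\C$, so $\delta_\lambda(x)\to\omega(x)1$.
This proves uniqueness, and shows that $\omega$ does not depend on $\xi$.
As \eqref{eq: rate} is uniform in $\xi$, it follows that $P_0\delta_\lambda(x)P_0\to\omega(x)P_0$ in norm.

Let $F_\lambda$ be the function which Lemma~\ref{lem: estimate} associates to $\delta_\lambda(x)$.
By \eqref{eq: rot to trans} and \eqref{eq: rate}, $F_\lambda(2\lambda b)\to\omega(x\tau_b(x))$.
Each $F_\lambda$ is the Fourier transform of a positive measure on $[0,\infty)$, so the same holds for the limit, and the generator is positive.
The second estimate of Lemma~\ref{lem: estimate} gives, in the limit,
\[
|\omega(x\tau_b(x))-\omega(x)^2|\le8r^2\|x\|^2/b^2.
\]
So the projection of $x\Omega$ onto the translation invariant vectors is $\omega(x)\Omega$.
\end{proof}

The GNS representation is normal on $\cA(I)$ for $I\subset\R$, and faithful by Lemma~\ref{lem: factor}.
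From now on, we regard these algebras as acting on $K$.
Let $T(b)$ and $D(\lambda)$ be the unitaries which fix $\Omega$ and implement $\tau_b$ and $\delta_\lambda$.
To have currents at our disposal, we embed $\cA$ in an auxiliary classical net.

\begin{lem}\label{lem: B}
For $I\subset\R$, the space $\overline{\cA(I)\Omega}$ depends only on the length of $I$.
There is a classical net $(\cB,V)$ on $K$, with vacuum $\Omega$, such that $\cA(I)\subset\cB(I)$ for $I\subset\R$, and
\[
T(b)=V(\tau_b),\qquad D(\lambda)=V(\delta_\lambda)\Gamma(\lambda).
\]
Here, $\Gamma$ is a one-parameter group which acts on \eqref{eq: dec} by orthogonal transformations of the spaces $E_n$.
\end{lem}

\begin{proof}
Let $J\subset\mathring I$ and $x\in\cA(J)$.
The vector $T(b)x\Omega$ lies in $\overline{\cA(I)\Omega}$ for small $b$, hence for all $b$ by positivity of the generator. This gives the first claim.
It follows that $\Omega$ is cyclic and separating for $M_b:=\bigvee_{I\subset[b,\infty)}\cA(I)$.

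Let $\Delta$ be the modular operator of $M_0$.
By Borchers' theorem \cite{B2}, $\Delta^{is}T(b)\Delta^{-is}=T(e^{-2\pi s}b)$.
Hence $\Delta^{is}M_b\Delta^{-is}=M_{e^{-2\pi s}b}$, and $M_1\subset M_0$ is a half-sided modular inclusion.
Put $Q_b:=M_0\cap M_b'\supset\cA([0,b])$.
For $x\in Q_1$, the vector $\Delta^{is}x\Omega$ lies in $\overline{Q_1\Omega}$ for $s\ge0$, hence for all $s$ by analytic continuation.
So $\overline{Q_1\Omega}$ contains $Q_b\Omega$ for all $b>0$, and $\Omega$ is cyclic for $Q_1$.

By \cite[Cor.\,1.7]{GLW}, such an inclusion is of the form $\cB([1,\infty])\subset\cB([0,\infty])$ for a strongly additive net $(\cB,V)$ with vacuum $\Omega$.
The translations are determined by the two modular groups, so $V(\tau_b)=T(b)$, and the vacuum is unique by Lemma~\ref{lem: state}.
By strong additivity and Haag duality, $\cB([b,c])=M_b\cap M_c'\supset\cA([b,c])$.

The unitary $\Gamma(\lambda):=V(\delta_\lambda)^*D(\lambda)$ fixes $\Omega$ and normalizes all the algebras $M_b$ and $\cB([b,c])$.
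It commutes with their modular data, hence with $V$ and $\Theta$.
\end{proof}

In the next two lemmas, $E_1$, $m$, $v$ and $W$ refer to $\cB$.
Call $x\in\mathfrak A$ \emph{smooth} if it is self-adjoint and $g\mapsto\alpha_g(x)\in B(H)$ is smooth in norm.
By averaging over $\Mob$, every self-adjoint element of $\cA(I)$ is a bounded strong limit of smooth elements of $\cA(I)$.
Let $\Gamma_0$ be the projection onto the $\Gamma$-fixed vectors, let $m_0:=\Gamma_0m$, and let
\[
E_\cA:=\overline{\{m_0(x):x\text{ smooth}\}}\subset E_1.
\]

Given $f\in C_c^\infty(\R)$ and a smooth $x$ with $\omega(x)=0$, we form the smooth elements
\[
Y_\lambda:=\frac1\lambda\int f(b)\,\tau_b\delta_\lambda(x)\,db,\qquad\quad \bar Y_k:=\frac1k\int_k^{2k}Y_{e^{-s}}\,ds.
\]
If $\supp f\subset\mathring I$, then $\bar Y_k\in\cA(I)$ for large $k$.
In the notation of Lemma~\ref{lem: scaling} in the Appendix, $Y_\lambda\Omega=\Gamma(\lambda)S_\lambda(f\cdot x\Omega)$.
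That lemma and the mean ergodic theorem give
\begin{equation}\label{eq: Y}
\bar Y_k\Omega\to v_{m_0(x)}(f).
\end{equation}

\begin{lem}\label{lem: covariance}
Let $e\in E_\cA$, let $I\subset\R$, and let $\supp f\subset\mathring I$. Then $W_e(f)\in\cA(I)$.
If $g\in\Mob$ and $gI\subset\R$, then $\alpha_g(W_e(f))$ is a multiple of $W_e(f\circ g^{-1})$.
\end{lem}

\begin{proof}
For $b\in I$, we have $g\tau_b\delta_\lambda=\tau_{g(b)}\delta_\lambda h_{\lambda,b}$, where
\[
h_{\lambda,b}(t)=\frac{g(b+\lambda t)-g(b)}\lambda .
\]
This family extends smoothly to $\lambda=0$, with $h_{0,b}=\delta_{\dot g(b)}$.
Let $x$ be smooth with $\omega(x)=0$. Then
\begin{equation}\label{eq: smooth}
(\lambda,b)\mapsto\alpha_{h_{\lambda,b}}(x)\Omega\quad\text{is smooth, up to and including $\lambda=0$.}
\end{equation}
Let $y_\lambda(g(b))$ be the component orthogonal to $\Omega$ of $f(b)\dot g(b)^{-1}\alpha_{h_{\lambda,b}}(x)\Omega$.
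For small $\lambda$, the functions $y_\lambda$ take values in $K(I_1)$ for a fixed interval $I_1\subset\R$.
A change of variables gives
\[
\alpha_g(Y_\lambda)\Omega\equiv\Gamma(\lambda)S_\lambda y_\lambda\mod\R\Omega.
\]
By \eqref{eq: smooth} and Lemma~\ref{lem: scaling}, $S_\lambda y_\lambda\to S_0y_0$.
Moreover, $m(y_0(g(b)))=f(b)\Gamma(\dot g(b))m(x)$. By the mean ergodic theorem,
\begin{equation}\label{eq: gY}
\alpha_g(\bar Y_k)\Omega\to v_{m_0(x)}(f\circ g^{-1})\mod\R\Omega.
\end{equation}

Let $\mathcal G\subset K\oplus K$ be the closure of $\{(y\Omega,\alpha_g(y)\Omega):y=y^*\in\cA(I)\}$.
The real subspace $\mathcal G+\R(0,\Omega)$ is closed.
By \eqref{eq: Y} and \eqref{eq: gY}, it contains $(v_e(f),v_e(f\circ g^{-1}))$ for $e=m_0(x)$, hence for every $e\in E_\cA$.
So there are self-adjoint elements $z_k\in\cA(I)$ and a real number $c$ with
\[
z_k\Omega\to v_e(f),\qquad (\alpha_g(z_k)-c)\Omega\to v_e(f\circ g^{-1}).
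\]
By $(*)$, $W_e(f)=\lim e^{iz_k}\in\cA(I)$, and $\alpha_g(W_e(f))=e^{ic}W_e(f\circ g^{-1})$.
\end{proof}

Thus, for $e\in E_\cA$, the automorphisms $\gamma^e_f$ preserve $\cA(I)$, and
\begin{equation}\label{eq: covariance}
\alpha_g\gamma^e_f=\gamma^e_{f\circ g^{-1}}\alpha_g\quad\text{on $\cA(I)$, whenever $I,gI\subset\R$}.
\end{equation}
We can now identify the current by which $\cA$ is twisted.

\begin{lem}\label{lem: anomaly}
There is a vector $a\in E_\cA$ such that the maps
\[
\beta_g:=\alpha_g\circ\gamma^a_{-\log\dot g}:\cA(I)\to\cA(gI)\qquad(I,gI\subset\R)
\]
preserve $\omega$. They satisfy $\beta_g\beta_h=\beta_{gh}$.
\end{lem}

\begin{proof}
The last claim holds for any $a\in E_\cA$, by \eqref{eq: covariance} and the chain rule.

For $x\in\cA([-r,r])$ smooth, let $\ell(x):=\frac d{ds}|_{s=0}\,\omega(\kappa_s(x))$.
Since $\delta_\lambda\kappa_s=\kappa_{s/\lambda}\delta_\lambda$, we have
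\[
\ell(x)=\lim_{\lambda\to0}\ \frac1\lambda\,\frac d{ds}\Big|_{s=0}\langle\xi,\kappa_s\delta_\lambda(x)\xi\rangle .
\]
As $\|\delta_\lambda(x)\xi\|^2\to\omega(x^2)$, the estimate \eqref{eq: derivative} gives $|\ell(x)|\le Cr\|x\Omega\|$.

The map $\kappa_s\tau_b\delta_\lambda$ is $\kappa_{\lambda s/(1-sb)}$ followed by an affine map.
Hence $\ell(\tau_b\delta_\lambda(x))=\lambda\ell(x)$.
Take $\omega(x)=0$, and take $f$ supported in $(-1,1)$ with $\int f=1$.
Then $\ell(x)=\ell(\bar Y_k)$, and \eqref{eq: Y} yields $|\ell(x)|\le C\|v_{m_0(x)}(f)\|=C'\|m_0(x)\|$.
So there is a vector $a\in E_\cA$ such that
\[
\ell(x)=\tfrac1\pi\langle a,m_0(x)\rangle=\tfrac1\pi\langle a,m(x)\rangle
\]
for all smooth $x$. Let $0\in\mathring I$ and $1/s\notin I$. Integrating, we get
\begin{equation}\label{eq: integrated}
\omega(\kappa_s(x))-\omega(x)=\frac1\pi\int_0^s\langle a,m(\kappa_\sigma(x))\rangle\,d\sigma .
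\end{equation}
By dominated convergence, this holds for every self-adjoint $x\in\cA(I)$.

Given such an $x$, let $x_s:=\gamma_{-\log\dot\kappa_s}(x)$.
We have $\log\dot\kappa_s=2st+O(s^2)$. Lemma~\ref{lem: current} and \eqref{eq: pairing} therefore give
\[
\omega(x_s)=\omega(x)-\tfrac s\pi\langle a,m(x)\rangle+o(s).
\]
On the other hand, $\kappa_\sigma(x_s)\Omega\to x\Omega$ as $\sigma,s\to0$, so \eqref{eq: integrated} gives
\[
\omega(\kappa_s(x_s))=\omega(x_s)+\tfrac s\pi\langle a,m(x)\rangle+o(s).
\]
The function $s\mapsto\omega(\beta_{\kappa_s}(x))$ thus has zero derivative at $s=0$.
By the group law, it has zero derivative everywhere. So $\beta_{\kappa_s}$ preserves $\omega$.

If $f$ is constant, then $\gamma_f$ commutes with dilations, and preserves $\omega$ by the uniqueness in Lemma~\ref{lem: state}.
So $\beta_g$ preserves $\omega$ when $g$ is affine.
In general, for $b\in\mathring I$, we can write $g=g_1\kappa_s\tau_{-b}$ with $g_1$ affine and $1/s\notin I-b$.
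\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
\emph{A new representation of $\tMob$.}
By Lemma~\ref{lem: anomaly}, the map $x\Omega\mapsto\beta_g(x)\Omega$ is an isometry on $\cA([-1,1])\Omega$ whenever $g[-1,1]\subset\R$.
By Lemma~\ref{lem: B}, the intervals $[-1,0]$ and $[0,1]$ give the same space $\overline{\cA(I)\Omega}$.
Therefore so do $g[-1,0]$ and $g[0,1]$, and their lengths are arbitrary.
It follows that $\Omega$ is cyclic for every $\cA(I)$.

The above isometries are thus unitaries. They form a continuous local representation of $\Mob$, which extends to a representation $V^0$ of $\tMob$.
It has positive energy, because $V^0(\tau_b)=T(b)$.

Identify the universal cover of $S^1$ with the $\theta$-line, and $\R\subset S^1$ with $\{|\theta|<\pi\}$.
For $I\subset\R$, the unitary $V^0(g)$ implements $\beta_g$ on $\cA(I)$ when $g$ is close to the identity.
It then does so for all $g$ in the path connected set $\{g\in\tMob:gI\subset\R\}$.
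The net $\cA|_\R$ therefore extends uniquely to a $V^0$-covariant net $\cC$ on the intervals of length $<2\pi$ of the $\theta$-line.

\emph{Closing the circle.}
Let $\cC_+$ and $\cC_-$ be the algebras of $\{0\le\theta\le\pi\}$ and $\{-\pi\le\theta\le0\}$. They commute, and $\Omega$ is cyclic for both.
Let $\Delta_+$ and $\Theta_+$ be the modular data of $\cC_+$.
The groups $V^0(\tau_b)$ and $V^0(\kappa_s)$ have positive generators, and map $\cC_+$ into itself for $b\ge0$ and for $s\le0$.
They generate $V^0(\tMob)$.
Borchers' theorem \cite{B2}, applied to both, shows that $\Theta_+V^0(R_\theta)\Theta_+=V^0(R_{-\theta})$, and that $\Delta_+^{is}V^0(\delta_{e^{2\pi s}})$ commutes with $V^0$.

The latter unitary normalizes $\cC_+$, hence also $\cC_-$.
So $\cC_-\subset\cC_+'$ is invariant under the modular group, and $\cC_-=\cC_+'$ by Takesaki's theorem.
The two algebras then have the same modular conjugation:
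\[
\Theta_+=V^0(R_{-\pi})\,\Theta_+V^0(R_\pi)=V^0(R_{-2\pi})\,\Theta_+ .
\]
Thus $V^0(R_{2\pi})=1$, and $(\cC,V^0)$ descends to a classical net on $S^1$, with $\cC(I)=\cA(I)$ for $I\subset\R$.

\emph{The isomorphism.}
Let $\supp f\subset(-1,1)$, and let $g$ be close to the identity.
By Lemma~\ref{lem: covariance}, $\Ad V^0(g)(W_a(f))$ is a multiple of $W_a(f\circ g^{-1})$.
Both have positive vacuum expectation, so they are equal.
Hence $V^0(g)v_a(f)=v_a(f\circ g^{-1})$.
Such functions $f$ span a dense subspace of the representation of lowest weight one, so $v_a$ intertwines that representation with $V^0$.

Also, $v_a(f)$ is a limit of vectors $z_k\Omega$ with $z_k=z_k^*\in\cC(I)$, whenever $\supp f\subset\mathring I$.
So $v_a$ comes from a vector of $E_1(\cC)$, which we again call $a$.
By $(*)$, the unitaries $W_a(f)$ are the same for $\cB$ and for $\cC$.

Let $\rho:=dt/d\theta$, so that $\log\dot g=\log g'+\log\rho\circ g-\log\rho$.
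The isomorphisms $\Phi:=\gamma_{-\log\rho}:\cA(I)\to\cC(I)$ satisfy
\begin{equation}\label{eq: Phi}
\Phi\circ\alpha_g=\Phi\circ\Ad V^0(g)\circ\gamma_{\log\dot g}=\Ad V^0(g)\circ\gamma_{\log g'}\circ\Phi
\end{equation}
whenever $I,gI\subset\R$. By covariance, they extend uniquely to an isomorphism $\Phi:\cA\to\cC^a$.

\emph{Uniqueness.}
Let $\Lambda:\cC_1^{a_1}\to\cC_2^{a_2}$ be an isomorphism.
By the computation \eqref{eq: Phi}, the map $\Lambda':=\gamma^{a_2}_{\log\rho}\,\Lambda\,\gamma^{a_1}_{-\log\rho}$, defined on the intervals of $\R$, intertwines the actions $\Ad V_i(g)\circ\gamma^{a_i}_{\log\dot g}$.

Let $\omega_i$ be the vacuum state of $\cC_i$.
By Lemma~\ref{lem: state} applied to $\cC_i$, it is preserved by $\gamma^{a_i}_f$ for $f$ constant.
So $\omega_i$ is invariant under the dilations of the above action. By Lemma~\ref{lem: state} applied to $\cC_i^{a_i}$, it is the only such locally normal state.
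Hence $\Lambda'=\Ad u$ for a unitary $u$ with $u\Omega_1=\Omega_2$.

This unitary intertwines the modular data.
It therefore intertwines $V_1$ with $V_2$, and maps $E_1(\cC_1)$ onto $E_1(\cC_2)$, compatibly with $m$.
It also carries $\omega_1\circ\gamma^{a_1}_{\log\dot\kappa_s}$ to $\omega_2\circ\gamma^{a_2}_{\log\dot\kappa_s}$.
Differentiating at $s=0$ and using \eqref{eq: pairing}, we get $\langle ua_1,m(x)\rangle=\langle a_2,m(x)\rangle$ for all $x$. So $ua_1=a_2$.
By $(*)$, $\Ad u$ then intertwines $\gamma^{a_1}$ with $\gamma^{a_2}$.
Thus $\Lambda=\Ad u$ on the intervals of $\R$, and on all intervals by covariance.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: diff}]
A diffeomorphism close to the identity is a product of three diffeomorphisms, supported in fixed intervals and depending continuously on it.
The corresponding local unitaries act on $K$ through $\Phi$.
They implement the same automorphisms as on $H$: this is clear on short intervals, and follows in general by the additivity of $\cC$.
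Since $\cC$ is irreducible, we obtain a continuous projective representation $U^K$ of $\Diff_+(S^1)$ which implements $\Phi\alpha_\varphi\Phi^{-1}$.
It agrees with $V^0$ on rotations.

A continuous projective representation with positive integral energy integrates a unitary representation of the Virasoro algebra \cite[\S3.2]{CKLW}.
It therefore acts smoothly on the Fr\'echet space $K^\infty$ of vectors which are smooth under rotations \cite{GW,TL}.
That is, for a smooth finite dimensional family of diffeomorphisms $h_z$, the phases can locally be chosen so that $(z,\psi)\mapsto U^K(h_z)^{\pm1}\psi$ is smooth with values in $K^\infty$.

We claim that Lemma~\ref{lem: covariance} holds for every $g\in\Diff_+(S^1)$.
The only point to check is \eqref{eq: smooth}.
The maps $h_{\lambda,b}$ matter only on an interval where $x$ is localized, and we extend them from there to a smooth family in $\Diff_+(S^1)$.
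Let $k\in C_c^\infty(\R)$ agree with $\log\rho$ on a large interval. Then
\[
\alpha_{h_{\lambda,b}}(x)\Omega=W_a(k)\,U^K(h_{\lambda,b})\,\Phi(x)\,U^K(h_{\lambda,b})^*\,W_a(k)^*\Omega .
\]
The coherent vector $W_a(k)^*\Omega$ lies in $K^\infty$.
The operator $\Phi(x)$ is smooth under rotations, so it acts continuously on $K^\infty$. This proves \eqref{eq: smooth}.

So \eqref{eq: covariance} holds for all diffeomorphisms and all $e\in E_\cA$.
Take $e=a$, identify $\cA$ with $\cC^a$ by $\Phi$, and compose with rotations. We get $\alpha_\varphi\gamma_f=\gamma_{f\circ\varphi^{-1}}\alpha_\varphi$ on all the intervals of $S^1$.
Hence $V(\varphi):=U^K(\varphi)W_a(-\log\varphi')$ is a continuous projective representation.
It extends $V^0$, acts covariantly on $\cC$, and lies in $\cC(I)$ when $\varphi$ is supported in $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: cf}]
Every abstract interval is isomorphic to an interval of $S^1$, and every embedding between such intervals extends to a diffeomorphism. So we may work on the circle.

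For any classical net, \eqref{eq: dec} gives $\Theta v_a(f)=-v_a(f\circ j)$. By $(*)$, $\Theta W_a(f)\Theta=W_a(f\circ j)$.
The antiautomorphism $\vartheta(x):=\Theta x^*\Theta$ thus satisfies
\begin{equation}\label{eq: reflection}
\vartheta\gamma_f=\gamma_{f\circ j}\vartheta .
\end{equation}

Let $(\cC,a)$ be a pair as in the statement, and apply the constructions of this section to $\cA=\cC$.
By strong additivity, $\cB=\cC$, $\Gamma=1$, and $E_\cA=E_1(\cC)$.
By the previous proof, $\gamma^a$ is covariant under $\Diff_+(S^1)$.
Together with \eqref{eq: reflection}, this shows that \eqref{eq: cf twist} is a functor. It is continuous because $W_a$ is.

Locality, strong additivity and the split property only involve inclusions, and these are not affected by the twist.
Inner covariance holds because $\gamma_{\log\varphi'}$ is inner on $\cC(I)$ when $\varphi$ is supported in $\mathring I$.
In the vacuum sector axiom, we may choose coordinates in which the interval is a half-circle and the gluing involution is $j$.
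The axiom then only involves inclusions and $j$, on which $\cC^a$ and $\cC$ agree.
For the same reason, the vacuum sector of $\cC^a$ is that of $\cC$, with the same action of rotations.
So $\cC^a$ is a chiral coordinate-free conformal net.

An isomorphism $\cC_1^{a_1}\to\cC_2^{a_2}$ of coordinate-free nets is of the form $\Ad u$, with $u$ as in Theorem~\ref{thm: main}.
It intertwines the currents, hence also the untwisted actions of diffeomorphisms. This proves injectivity.

Finally, let $\cA$ be a chiral coordinate-free net.
It defines a diffeomorphism covariant M\"obius net on $H_0$.
By Theorems~\ref{thm: main} and~\ref{thm: diff}, we may assume that $\cA=\cC^a$ on orientation preserving embeddings, where $\cC$ is diffeomorphism covariant and strongly additive.
It remains to show that $\cA(j)=\vartheta$.

By \eqref{eq: reflection}, $\vartheta\circ\cA(j)$ is an automorphism of the M\"obius net $\cC^a$.
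By Theorem~\ref{thm: main}, it is $\Ad u$ for a unitary $u$ which fixes $\Omega$ and commutes with $V(\Mob)$.
Identify $L^2(\cA([0,\infty]))$ with $K$ by means of $\Omega$.
The vacuum sector axiom provides a normal representation $\pi$ of $\cC([-1,1])$ on $K$ such that
\[
\pi(x)=x\quad(x\in\cC([0,1])),\qquad \pi(y)=\Theta\,\cA(j)(y)^*\,\Theta=uyu^*\quad(y\in\cC([-1,0])).
\]
For $\lambda\le1$, we therefore have
\[
\big\langle\Omega,\pi\big(\Ad V(\delta_\lambda)(xy)\big)\Omega\big\rangle=\langle x^*\Omega,uy\Omega\rangle .
\]
By Lemma~\ref{lem: state} applied to $\cC$, the left hand side tends to $\langle x^*\Omega,y\Omega\rangle$ as $\lambda\to0$.
Since $\Omega$ is cyclic for both algebras, $u=1$.
\end{proof}

\section{An application}

The appendix of \cite{H1} shows that the local algebras of a non-trivial coordinate-free conformal net are hyperfinite infinite factors, and leaves open whether they are of type $\mathit{III}_1$.
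The answer depends on positivity of the energy.

\begin{thm}\label{thm: type}
\textup{(a)} The local algebras of a M\"obius net are either trivial or factors of type $\mathit{III}_1$.
Those of a non-trivial chiral coordinate-free conformal net are hyperfinite factors of type $\mathit{III}_1$.

\textup{(b)} There is a coordinate-free conformal net of index one whose local algebras are factors of type $I_\infty$.
\end{thm}

\begin{proof}
(a) Twisting does not change the algebras, so this follows from Theorem~\ref{thm: main} and the corresponding fact for classical nets.

(b) We use the continuous tensor product of Araki--Woods \cite{AW}.
Let $L^2(I)$ be the Hilbert space of complex half-densities on $I$, let $\cF(I)$ be its bosonic Fock space, and put $\cA(I):=B(\cF(I))$.
An embedding $\varphi:I\to J$ gives a factorization $\cF(J)\cong\cF(I)\otimes\cF(J\setminus\varphi I)$.
We set $\cA(\varphi)(x):=x\otimes1$ if $\varphi$ preserves the orientation, and $\cA(\varphi)(x):=x^{\mathsf T}\otimes1$ if it reverses it.
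The transpose is taken with respect to complex conjugation of half-densities.

Let $w:L^2(I)\to L^2(J)$ be the isometry induced by $\varphi$.
The map $x\mapsto x\otimes1$ pulls back the matrix coefficient of the exponential vectors $e^f$ and $e^h$ to
\[
x\mapsto \exp\langle f,(1-ww^*)h\rangle\cdot\langle e^{w^*f},x\,e^{w^*h}\rangle .
\]
This depends norm continuously on $\varphi$, and such matrix coefficients are total in the predual. So $\cA$ is continuous.

Locality, strong additivity and the split property follow from the tensor factorizations.
Inner covariance holds because all the automorphisms of a type $I$ factor are inner.
The vacuum sector axiom holds because $L^2(\cA(I))=\cF(I)\otimes\cF(\bar I)=\cF(I\cup\bar I)$.
If the circle is cut into four consecutive intervals, then $\cA(I_1)\vee\cA(I_3)$ is the commutant of $\cA(I_2)\vee\cA(I_4)$ on $\cF(S^1)$. So the index is one.
\end{proof}

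We do not know whether any other type can occur for non-chiral nets.

Other parts of the classical theory carry over in the same way.
By Theorem~\ref{thm: diff} and \cite{MTW}, every diffeomorphism covariant M\"obius net is split.
By \cite{HT1,HT2}, it determines a unitary vertex operator algebra with a distinguished vector of weight one, from which it can be reconstructed.
By Theorem~\ref{thm: cf} and \cite[Thm.\,B]{HT2}, the operators $e^{-\beta L_0}$, $\beta>0$, are trace class on the vacuum sector of any chiral coordinate-free net, and the ground state is unique.

\section{Appendix}

We prove Lemma~\ref{lem: current}, and the scaling estimate used above.
Fredenhagen and J\"or{\ss} \cite{FJ} use limits of this kind to construct closed field operators affiliated with a classical net.
What we need in addition is that the fields of weight one are self-adjoint and satisfy the Weyl relations.

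Let $\cB$ be a classical net, and let $\psi_n=\hat u_n$, with $u_n$ smooth, $E_n$-valued, and supported in $[-1,1]$.
Then $\|\psi_n(p)\|^2\le2\|u_n\|_2^2$, and Plancherel's formula gives
\[
\pi\|u_n\|_2^2=\int_0^\infty\|\psi_n(p)\|^2dp\le2\|u_n\|_2^2+4\pi^2\|\psi_n\|^2 .
\]
By density, every $\psi\in K([-1,1])$ has components $\psi_n=\hat u_n$ with
\begin{equation}\label{eq: Poincare}
\|u_n\|_2\le2\pi\|\psi_n\| .
\end{equation}
Other intervals are reduced to this one by a dilation.

For a smooth compactly supported function $y:\R\to K(I)$, put
\[
S_\lambda y:=\frac1\lambda\int V(\tau_b\delta_\lambda)\,y(b)\,db,\qquad\quad (S_0y)(p):=\int e^{ibp}\,m(y(b))\,db,
\]
where $S_0y$ belongs to the summand $n=1$ of \eqref{eq: dec}.

\begin{lem}\label{lem: scaling}
\textup{(a)} We have $\|S_0y\|\le C\|y\|_{C^5}$ and $\|S_\lambda y-S_0y\|\le C\lambda\|y\|_{C^5}$, where $C$ depends only on $I$ and on a bound for the support of $y$.

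\textup{(b)} Let $x=x^*\in\cB([-1,1])$ and $d\ge1$.
There is a self-adjoint $x_d\in\cB([-1,1])$ such that, for every $f\in C_c^\infty(\R)$, the operators
\[
y_\lambda(f):=\frac1\lambda\int f(b)\,\Ad V(\tau_b\delta_\lambda)(x_d)\,db
\]
satisfy $\|y_\lambda(f)\|=O(\lambda^{-1})$ and $\|y_\lambda(f)\Omega-v_{m(x)}(f)\|=O(\lambda^d)$.
\end{lem}

\begin{proof}
We may assume that $I=[-1,1]$.
If $y=f\cdot\psi$, then $(S_\lambda y)_n(p)=\lambda^{n-1}\hat f(p)\psi_n(\lambda p)$. Hence
\begin{gather*}
\|S_\lambda y-S_0y\|^2=\lambda^{-2}\int_0^\infty|\hat f(p/\lambda)|^2\,d\nu(p),\\
4\pi^2\,d\nu:=\Big(\|\psi_1(p)-\psi_1(0)\|^2p+\sum_{n\ge2}\|\psi_n(p)\|^2p^{2n-1}\Big)dp .
\end{gather*}
If $\nu([0,p])\le A^2p^{2d+2}$ for all $p>0$, then a dyadic decomposition of the integral gives
\begin{equation}\label{eq: dyadic}
\|S_\lambda y-S_0y\|\le C_d\,A\,\lambda^d\,\sup_{p>0}\,(1+p)^{d+2}|\hat f(p)| .
\end{equation}
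For $p\ge1$, we always have $\nu([0,p])\le C\|\psi\|^2p^2$, so only the range $p\le 1$ matters.

(a) By \eqref{eq: Poincare}, the bound on $\nu$ holds with $d=1$ and $A=C\|\psi\|$.
This settles the case $y=f\cdot\psi$.
A general $y$ is a cut-off function times a Fourier series, whose $k$-th coefficients are $O(k^{-5}\|y\|_{C^5})$.
For the $k$-th term, the supremum in \eqref{eq: dyadic} is $O(k^3)$, so the estimates can be summed. The bound for $S_0y$ is clear.

(b) The operator $V(\delta_{1/2})$ multiplies the Taylor coefficient of $p^l$ in $\psi_n$ by $2^{-(n+l)}$. Let
\[
x_d:=\prod_{k=2}^d\frac{\Ad V(\delta_{1/2})-2^{-k}}{2^{-1}-2^{-k}}\,\big(x-\omega(x)\big),\qquad\psi:=x_d\Omega .
\]
Then $m(\psi)=m(x)$, and the Taylor coefficients with $2\le n+l\le d$ vanish.
So the terms $n\le d$ in the density of $\nu$ are $O(p^{2d+1})$ for $p\le1$.
By \eqref{eq: Poincare}, the same holds for the sum of the terms $n>d$. Now apply \eqref{eq: dyadic}.
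\end{proof}

Fix $a\in E_1$, and write $v=v_a$. The next lemma is a weak form of the canonical commutation relations.

\begin{lem}\label{lem: CCR}
Let $I\subset\R$, let $z=z^*\in\cB(I)'$, and let $f,h\in C_c^\infty(\mathring I)$. Then
\[
\Im\langle v(f),z\,v(h)\rangle=\omega(z)\Im\langle v(f),v(h)\rangle .
\]
\end{lem}

\begin{proof}
The difference $c(f,h)$ of the two sides is a continuous antisymmetric bilinear form.
By locality, it vanishes when $f$ and $h$ are supported in disjoint intervals.
So its kernel is supported on the diagonal. Locally, $c(f,h)=\sum_{k\le q}\langle\mu_k,f^{(k)}h\rangle$ for some distributions $\mu_k$.

Let $f_{b,\lambda}(t):=f((t-b)/\lambda)$, so that $v(f_{b,\lambda})=V(\tau_b\delta_\lambda)v(f)$.
For $b\in\mathring I$, the operators $V(\tau_b\delta_\lambda)^*zV(\tau_b\delta_\lambda)$ are localized in intervals which shrink to $\infty$ as $\lambda\to0$.
By Lemma~\ref{lem: factor}, they tend weakly to $\omega(z)$.
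Hence $c(f_{b,\lambda},h_{b,\lambda})\to0$, boundedly in $b$.
On the other hand, for a test function $\chi$,
\[
\int\chi(b)\,c(f_{b,\lambda},h_{b,\lambda})\,db=\lambda^{1-q}\Big(\langle\mu_q,\chi\rangle\int f^{(q)}h+O(\lambda)\Big).
\]
So $\mu_q=0$ if $q\ge1$. We are left with $c(f,h)=\langle\mu_0,fh\rangle$, which is symmetric, hence zero.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem: current}]
Uniqueness is clear, since $v(f)\in K(I)$.
We first assume that $a=m(x)$ for some $x=x^*\in\cB([-1,1])$.
Call $f_1,\ldots,f_n$ \emph{separated} if they are supported in the interiors of pairwise disjoint intervals of $\R$.
In that case, with $y_\lambda$ as in Lemma~\ref{lem: scaling}(b) for some $d\ge n$, let
\[
\Psi(f_1,\ldots,f_n):=\lim_{\lambda\to0}y_\lambda(f_1)\cdots y_\lambda(f_n)\Omega .
\]
The factors commute, so any one of them can be applied to $\Omega$ first.
Replacing $\lambda$ by an element of $[\lambda/2,\lambda]$ in one factor, or replacing $d$ by a larger integer, thus changes the vector by $O(\lambda^{d-n+1})$.
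So the limit exists and does not depend on $d$.
It is symmetric and translation covariant, and the numbers $w(f_1,\ldots,f_n):=\langle\Omega,\Psi(f_1,\ldots,f_n)\rangle$ are real.

We claim that, for every $f\in C_c^\infty(\R)$,
\begin{equation}\label{eq: Wick}
\langle v(f),\Psi(f_1,\ldots,f_n)\rangle=\sum_k\langle v(f),v(f_k)\rangle\,w(f_1,\ldots,f_{k-1},f_{k+1},\ldots,f_n).
\end{equation}
The vectors $v(f)$ are dense in the complex Hilbert space $K_a:=L^2(\R_+,p\,dp/4\pi^2)\otimes a$, so it is enough to compare imaginary parts.
By a partition of unity and by symmetry, we may assume that $f$ and $f_1$ are supported in the interior of an interval $I$ which is disjoint from the intervals of $f_2,\ldots,f_n$.
Then $\Psi(f_1,\ldots,f_n)=\lim z_\lambda v(f_1)$, where $z_\lambda:=y_\lambda(f_2)\cdots y_\lambda(f_n)\in\cB(I)'$.
The terms $k\ge2$ in \eqref{eq: Wick} are real, so the claim follows from Lemma~\ref{lem: CCR}.

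Let $\cF$ be the bosonic Fock space of $K_a$, with vacuum $\Omega_\cF$, and let $J(f)$ be the self-adjoint free field with $J(f)\Omega_\cF=v(f)$.
By \eqref{eq: Wick}, the numbers $w(f_1,\ldots,f_n)$ are given by Wick's formula, so they are the vacuum expectation values of $J$.
For two separated families, the functions
\[
\langle\Psi(f_1,\ldots,f_n),V(\tau_b)\Psi(h_1,\ldots,h_l)\rangle
\]
therefore agree with their Fock space counterparts for large $b$.
Both are boundary values of bounded holomorphic functions on the upper half-plane, so they agree for all $b$.
Hence
\[
\iota:J(f_1)\cdots J(f_n)\Omega_\cF\mapsto\Psi(f_1,\ldots,f_n)
\]
is an isometry.

Let $\supp f\subset\mathring I$. Let $\mathcal D$ be the span of the vectors $\eta=J(h_1)\cdots J(h_l)\Omega_\cF$, $l\ge 0$, with $h_1,\ldots,h_l$ separated and supported to the right of $I$.
The vectors $v(h)$ with $h$ supported in any given interval are total in $K_a$.
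By induction on $l$, the part of $\mathcal D$ with at most $l$ particles is dense in the corresponding part of $\cF$.
So $\iota$ extends to $\cF$, and $\mathcal D$ is a core for $J(f)$.

Let $X$ be the closure of the operator $z\Omega\mapsto z\,v(f)$, $z\in\cB(I)'$.
If $y_k$ is any sequence as in $(*)$, then $y_k\to X$ pointwise on the core $\cB(I)'\Omega$.
So $X$ is symmetric, and affiliated with $\cB(I)$.
For $\eta$ as above and $z_\lambda:=y_\lambda(h_1)\cdots y_\lambda(h_l)$, with $d>l$, we have
\[
z_\lambda\Omega\to\iota\eta,\qquad z_\lambda v(f)\to\iota J(f)\eta .
\]
Hence $X\iota\supset\iota J(f)$.
It follows that $\Omega$ is an analytic vector for $X$, and so is every vector of $\cB(I)'\Omega$.
By Nelson's theorem, $X$ is self-adjoint.

Put $W_a(f):=e^{iX}\in\cB(I)$. Then $W_a(f)\,\iota=\iota\,e^{iJ(f)}$.
Convergence on a core implies strong resolvent convergence, which proves $(*)$.
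Since $\Omega$ is separating, $W_a(f)$ does not depend on $I$, and the remaining claims follow from the corresponding facts in Fock space.

It remains to show that $m$, restricted to the self-adjoint part of $\cB([-1,1])$, is onto $E_1$. Its range is dense.
Fix $f$ supported in $(-1,1)$ with $\int f=1$.
For a unit vector $a$ in the range, let $x:=(W_a(f)-W_a(f)^*)/2i$.
Then $\|x\|\le1$, and the component of $x\Omega$ in $K_a$ is $c\,v_a(f)$, where $c=e^{-\|v_a(f)\|^2/2}$ does not depend on $a$.
So $\langle a,m(x)\rangle=c$.
The adjoint of $m$ is therefore bounded below, and $m$ is onto by the closed range theorem.
\end{proof}

\end{document}
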